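# Stochastic Probing with Symmetric Norms: The Adaptivity Gap Is Below 2

Claude

*Autonomous unpublished manuscript*

## Abstract

In stochastic probing, a decision maker inspects independent random variables one at a time, subject to a constraint on the sequence of inspections, and receives a function of the observed values. The adaptivity gap is the largest factor that can be gained by reacting to the observations. It is at most 2 when the objective is a submodular norm, such as an $\ell_p$ norm or an ordered norm. For general monotone symmetric norms, Patton, Russo and Singla proved a bound of $O(\log n)$, and Li, Liu and Zhang improved this to $O(1)$. We show that the factor 2 holds for every monotone symmetric norm, and that it is not tight: under arbitrary prefix-closed constraints and arbitrary distributions, the gap is less than $1.993$. When no single value exceeds a $\delta$ fraction of the non-adaptive optimum, the gap is at most $1+2\sqrt\delta$. We also give a lower bound of $3/2$, and show that the standard policy of probing a random path of the decision tree can lose more than a factor of 2.

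## 1 Introduction

Many decisions begin with a limited number of inspections: a firm interviews applicants, a laboratory tests compounds, a robot visits sites. The best inspection plan is usually adaptive, since each result affects what is worth inspecting next. Such a plan may need an exponentially large decision tree, and it must be carried out sequentially. A fixed list of inspections is much easier to store and to execute, so it is important to know how much value a fixed list gives up.

The answer depends on how the observed values are combined. For monotone submodular objectives, the worst-case loss is exactly a factor of 2 (Bradac et al., 2019). For general monotone norms it is unbounded (Gupta et al., 2017). *Symmetric* norms, which depend on the observed values but not on where they were observed, are a natural class to consider next. They include the $\ell_p$, Top-$k$, ordered and Orlicz norms, and all maxima of these. They can be far from submodular, and the known bounds for them are much weaker than 2. This leaves a basic question: *does the factor 2 hold for every symmetric norm?*

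Formally, there are independent nonnegative random variables $X_1,\dots,X_n$ with known distributions and finite means. We are given a prefix-closed family $\mathcal F$ of sequences of distinct elements of $[n]$. A set is *feasible* if it is the set of entries of a sequence in $\mathcal F$. A policy probes elements one at a time, learns $X_i$ when it probes $i$, and must keep its sequence in $\mathcal F$. If it probes the set $P$, it receives $f(X_P)$, where $X_P$ agrees with $X$ on $P$ and is zero elsewhere. The objective $f$ is a monotone norm that is invariant under permutations of the coordinates.

We write $\mathsf{adap}$ for the optimal expected reward of a policy, and
$$\mathsf{nonadap}=\max_{S\text{ feasible}}\mathbb E[f(X_S)].$$
The *adaptivity gap* is the supremum of $\mathsf{adap}/\mathsf{nonadap}$ over all instances.

### 1.1 Our Contributions

- In Section 2.1, we bound the gap by $1+2\sqrt\delta$ when each single element is always worth at most $\delta\cdot\mathsf{nonadap}$.
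- In Section 2.2, we prove our main result: for every monotone symmetric norm, the gap is at most $1/\ln 2+0.55<1.993$. Symmetric norms therefore have a strictly smaller worst-case gap than submodular functions.
- In Section 3, we give an example with gap approaching $3/2$. We also show that the random-path policy does not achieve the factor 2 for symmetric norms.

We do not determine the exact constant, which lies between $1.5$ and $1.993$.

### 1.2 Related Work

Adaptivity gaps were introduced by Dean et al. (2004) for stochastic knapsack. Gupta and Nagarajan (2013) formulated stochastic probing, and Asadpour and Nazerzadeh (2016) obtained a gap of $e/(e-1)$ for monotone submodular functions under a matroid constraint. For general prefix-closed constraints, Gupta et al. (2016; 2017) analyzed the non-adaptive policy that probes a random root-to-leaf path of the optimal decision tree. Bradac et al. (2019) used the same policy to obtain the tight factor 2 for monotone submodular functions.

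Patton et al. (2023) extended the factor 2 to submodular norms. They deduced a gap of $O(\log n)$ for symmetric norms by approximating them with submodular ones, and asked whether the true gap is smaller. They also showed that such an approximation must lose $\Omega(\log n/\log\log n)$. Kesselheim et al. (2024) obtained $O(\log n)$ through supermodular approximation. The closest result to ours is the $O(1)$ bound of Li et al. (2025). Their proof passes through a reduction to Bernoulli variables and loses several constant factors on the way. They also proved a bound of $O(\log^2 n)$ for general monotone norms, which Rubinstein and Singla (2026) showed to be nearly tight.

Our proof uses several existing ideas. Comparing a policy with its own paths, and treating large outcomes separately, come from Gupta et al. (2016; 2017). Studying a symmetric norm of a random vector through the expected number of coordinates above each threshold follows Ibrahimpur and Swamy (2020). The Poisson comparison and the exponential supermartingale below are classical (Hoeffding, 1956; Freedman, 1973). The main new step is Lemma 5, which uses the fact that *every* path has value at most $\mathsf{nonadap}$ to pay for large and small outcomes from a single budget.

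## 2 Symmetric Norms: How much does adaptivity help?

If $\mathsf{nonadap}=0$, then $\mathsf{adap}=0$. Otherwise we rescale $f$, and then $X$, so that
$$f(e_1)=1\qquad\text{and}\qquad\mathsf{nonadap}=1.$$
In particular, $f(x)\ge\max_i x_i$ for $x\ge 0$. We fix a policy and let $P$ be the random set that it probes.

**Clauses and levels.** By duality and the rearrangement inequality, $f(x)=\max_w\sum_r w_rx_r^{\downarrow}$ for $x\ge0$. Here $x^\downarrow$ is $x$ sorted in non-increasing order, and $w$ ranges over a compact set of vectors with $1\ge w_1\ge\dots\ge w_n\ge0$. Put $w_r=0$ for $r>n$, and call the function $W(k)=w_1+\dots+w_k$ a *clause*. Then
$$f(x)=\max_W\int_0^\infty W\big(|\{i:x_i>t\}|\big)\,dt. \tag{1}$$
Every clause is non-decreasing and concave, with $W(0)=0$ and $W(k)\le k$. Setting $\alpha_j=w_j-w_{j+1}\ge0$ gives
$$W(k)=\sum_j\alpha_j\min(k,j).$$

For a set $S$ and a *level* $t\ge0$, define
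$$K_S(t)=|\{i\in S:X_i>t\}|,\qquad \lambda_S(t)=\sum_{i\in S}\Pr[X_i>t],\qquad H_S=\int_1^\infty\lambda_S(t)\,dt.$$
The probabilities here are the prior ones, so $\lambda_P$ and $H_P$ are random only through $P$.

Let $Y_\lambda$ be a Poisson variable with mean $\lambda$, and put
$$m_k(\lambda)=\mathbb E[\min(Y_\lambda,k)],\qquad \overline W(\lambda)=\mathbb E[W(Y_\lambda)]=\sum_j\alpha_jm_j(\lambda).$$
We have $m_k'(\lambda)=\Pr[Y_\lambda<k]$. Hence $m_k$ and $\overline W$ are non-decreasing and concave, vanish at $0$, and are at most $\lambda$. Also, $m_j-m_k$ is non-decreasing for $j\ge k$. Ratios such as $m_k(\lambda)/\lambda$ are extended to $\lambda=0$ by continuity.

The following claims describe what $\lambda$ tells us about a fixed set and about the adaptive set.

**Claim 1.** *If $K$ is a sum of independent Bernoulli variables with $\mathbb E[K]\ge\lambda$, then $\mathbb E[W(K)]\ge\overline W(\lambda)$. Consequently, every feasible set $S$ and every clause $W$ satisfy*
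$$\int_0^\infty\overline W(\lambda_S(t))\,dt\le1. \tag{2}$$

*Proof.* A concave function $h$ on the nonnegative integers satisfies $h(y)\le h(0)+y(h(1)-h(0))$. So replacing one Bernoulli summand by an independent Poisson variable with the same mean cannot increase $\mathbb E[W(K)]$. Replacing all of them proves the first statement. By (1), the integral in (2) is then at most $\mathbb E[f(X_S)]\le1$. ∎

**Claim 2.** *For all $t,z\ge0$,*
$$\mathbb E\big[(1+z)^{K_P(t)}e^{-z\lambda_P(t)}\big]\le1,\qquad\text{and}\qquad \mathbb E\Big[\sum_{i\in P}(X_i-1)^+\Big]=\mathbb E[H_P].$$

*Proof.* When the policy decides to probe $i$, the value $X_i$ is independent of the history. With $p=\Pr[X_i>t]$, this probe multiplies the first expression by a factor of conditional mean $(1+zp)e^{-zp}\le1$. It adds a term of conditional mean $\int_1^\infty\Pr[X_i>t]\,dt$ to the sum. ∎

### 2.1 Special case: Small values

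We first illustrate the approach on small values. The adaptive policy benefits from choosing both its path and its clause after seeing outcomes. However, (2) holds for every path and every clause. We can therefore subtract a multiple of (2) from the reward, and bound the remainder one level at a time.

**Theorem 3.** *If $0<\delta\le1$ and $X_i\le\delta$ for all $i$, then $\mathsf{adap}\le1+2\sqrt\delta$.*

*Proof.* Let $z=\sqrt\delta/2$, $\gamma=\ln(1+z)$ and $\theta=-\ln(1-z)/\gamma\ge1$. For integers $k,y\ge0$ and any clause $W$,
$$W(k)-\theta W(y)\le(k-\theta y)^+\le\frac{e^{\gamma(k-\theta y)}}{e\gamma}=\frac{(1+z)^k(1-z)^y}{e\gamma}.$$
The first inequality follows from monotonicity if $y\ge k$, and from $W(y)\ge yW(k)/k$ if $y<k$. Averaging over $y=Y_\lambda$ gives
$$W(k)-\theta\overline W(\lambda)\le\frac{(1+z)^ke^{-z\lambda}}{e\gamma}.$$
Apply this to a clause attaining $f(X_P)$ in (1). By (2),
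$$f(X_P)\le\theta+\frac1{e\gamma}\int_0^\delta(1+z)^{K_P(t)}e^{-z\lambda_P(t)}\,dt.$$
Claim 2 now gives $\mathbb E[f(X_P)]\le\theta+\delta/(e\gamma)$. As $z\le1/2$, we have $-\ln(1-z)\le z+z^2$ and $\gamma\ge z/(1+z/2)$. Thus $\theta\le1+2z$ and $\delta/(e\gamma)\le5z/e\le2z$. ∎

### 2.2 General Problem: Arbitrary values

**Theorem 4.** *For every monotone symmetric norm and every prefix-closed constraint,*
$$\mathsf{adap}\le\Big(\frac1{\ln2}+0.55\Big)\,\mathsf{nonadap}.$$

The argument of Section 2.1 pays a constant at every level, so it cannot handle an unbounded range of levels. We use it only below level 1. Above level 1 we bound $W(k)$ by $k$, which costs $\mathbb E[H_P]$. Since $H_P$ can be close to 1, we cannot afford to add this cost separately. Instead we show that a path with large $H_P$ has slack at the lower levels.

From now on, let $\theta=1/\ln2$, so that $1.4426<\theta<1.4427$.

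#### 2.2.1 Paying for the large values

Fix a feasible set $S$ and a clause $W$, and write
$$\Lambda=\lambda_S(1),\qquad g=1-\int_0^1\overline W(\lambda_S(t))\,dt,\qquad \zeta=H_S-\theta g.$$
Here $g\ge0$ is the part of the budget (2) that the lower levels leave unused. The quantity $\zeta$ is the cost of the large values that remains after we spend this part at rate $\theta$.

We will use the following estimate, valid for all $x>0$ and $\sigma\in[0,1]$:
$$\frac{e^x-1-\sigma x}{x^2}\ \ge\ \frac{1-\sigma}{x}+\frac x4+\frac{11}{24}\ \ge\ \sqrt{1-\sigma}+\frac{11}{24}. \tag{3}$$
For the first inequality, expand $e^x$ to fourth order and use $x^2\ge2x-1$. The second is the AM–GM inequality.

**Lemma 5.** *For every $\lambda\ge\Lambda$,*
$$\text{(i)}\ \ \zeta\le\frac{\Lambda}{e^\Lambda-1}\,\overline W(\Lambda),\qquad \text{(ii)}\ \ \zeta\le0.175,\qquad \text{(iii)}\ \ \zeta\le\frac14\Big(1-\frac{\overline W(\lambda)}{\lambda}\Big).$$

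*Proof.* All three right-hand sides are nonnegative, so we may assume $\zeta>0$. Then $H=H_S>0$, and so $\Lambda>0$. Put $\sigma=\overline W(\Lambda)/\Lambda\le1$ and $D=(e^\Lambda-1)/\Lambda>1$. We derive two constraints on $g$.

First, $\lambda_S(t)\le\Lambda$ for $t\ge1$. By (2) and concavity,
$$g\ge\int_1^\infty\overline W(\lambda_S(t))\,dt\ge\sigma H. \tag{4}$$

Second, let $T=\max_{i\in S}X_i$ and $q=\Pr[T\le1]\le e^{-\Lambda}$. Since $\mathbb E[T]\le1$, we have $q>0$. We bound $f(X_S)$ from below by the clause $W$ when $T\le1$, and by $T$ otherwise.

Conditioned on $T\le1$, the variables remain independent. For $t<1$ we have $\Pr[X_i>t\mid X_i\le1]\ge\Pr[t<X_i\le1]$, so $K_S(t)$ has conditional mean at least $\lambda_S(t)-\Lambda$. Claim 1 and the subadditivity of $\overline W$ give
$$\mathbb E[f(X_S)\mid T\le1]\ge\int_0^1\overline W(\lambda_S(t)-\Lambda)\,dt\ge1-g-\sigma\Lambda.$$
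Therefore
$$1\ge\mathbb E[f(X_S)]\ge q(1-g-\sigma\Lambda)+(1-q)+\mathbb E[(T-1)^+],$$
which implies $\mathbb E[(T-1)^+]\le e^{-\Lambda}(g+\sigma\Lambda)$. On the other hand, for $t\ge1$,
$$\Pr[T>t]\ge1-e^{-\lambda_S(t)}\ge\lambda_S(t)\,\frac{1-e^{-\Lambda}}{\Lambda}.$$
Integrating over $t\ge1$ and comparing the two bounds, we obtain
$$DH\le g+\sigma\Lambda. \tag{5}$$

Since $\zeta>0$, inequality (4) forces $\theta\sigma<1$. We can rewrite (5) and the definition of $\zeta$ as
$$(D-\sigma)H\le\sigma\Lambda+(g-\sigma H),\qquad \zeta=(1-\theta\sigma)H-\theta(g-\sigma H).$$
Substitute the first into the second. We have $g-\sigma H\ge0$ and $(1-\theta\sigma)/(D-\sigma)\le1/D<\theta$, so
$$\zeta\le\frac{\sigma\Lambda(1-\theta\sigma)}{D-\sigma}\le\frac{\sigma\Lambda}{D}. \tag{6}$$
This proves (i).

As $\sigma<\ln2<0.7$, we have $\sqrt{1-\sigma}\ge1-0.65\sigma$. So (3) gives $(D-\sigma)/\Lambda\ge1.458-0.65\sigma>1$, and (6) yields
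$$\zeta\le\frac{\sigma(1-\theta\sigma)}{1.458-0.65\sigma}\le\frac1{4\theta}<0.175.$$
This proves (ii). Finally,
$$(1-\sigma)(1.458-0.65\sigma)-4\sigma(1-\theta\sigma)\ge1.458-6.108\sigma+6.41\sigma^2>0,$$
because the quadratic has negative discriminant. Hence $\zeta\le(1-\sigma)/4$. Concavity gives $\sigma\ge\overline W(\lambda)/\lambda$, and (iii) follows. ∎

#### 2.2.2 Bounding a single level

We now spread $\zeta$ evenly over the levels in $(0,1)$. Consider a level with realized count $k$ and prior mean $\lambda\ge\Lambda$. Its contribution is
$$\Pi(k,\lambda)=W(k)-\theta\overline W(\lambda)+\zeta.$$
We compare this with $M_k=2^ke^{-\lambda}$, the quantity controlled by Claim 2 with $z=1$.

The comparison needs some estimates on the Poisson distribution. Define
$$d_k=k-\theta m_k(\lambda),\qquad \psi_k=d_k+\frac14\Big(1-\frac{m_k(\lambda)}\lambda\Big).$$

**Claim 6.** *The following hold for every $\lambda\ge0$.*

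1. *If $k\ge2$, then $d_k\le\theta(M_k-\frac12)$.*
2. *$\psi_1\le0.595M_1-0.19$, $\ \psi_2\le0.55M_2$, and $\psi_3\le0.62M_3-0.075$.*
3. *If $k\ge4$ and $M_k\ge\frac12$, then $\psi_k\le\min\{0.68M_k,\ 0.7M_k-0.075\}$.*
4. *$0.2\,(3-m_3(\lambda))\le\min\{0.72e^{-\lambda}+0.16,\ 0.27e^{-\lambda}+0.35\}$.*

The proof is in Appendix A.1.

**Lemma 7.** *Let $k\ge0$ be an integer, let $\lambda\ge\Lambda$, and let $M=M_k$.*

*(a) If $W(3)\le2.31$, then $\Pi(k,\lambda)\le0.55M$.*

*(b) For every clause, $\Pi(k,\lambda)\le0.73M+0.2\,m_3(\lambda)-0.44$.*

*Proof.* We first show that, for every clause,
$$\Pi\le\begin{cases}0&k=0,\\ \max\{0.35M,\ 0.595M-0.19\}&k=1,\\ 0.55M&k=2,\\ 0.62M&k=3,\\ 0.68M&k\ge4.\end{cases} \tag{7}$$
For $k=0$, Lemma 5(i) gives $\zeta\le\overline W(\lambda)$, so $\Pi\le0$. Now let $k\ge1$.

*Case 1: $M\le1/2$.* We show that $\Pi\le0.35M$. Put $b_j=m_j(\Lambda)\Lambda/(e^\Lambda-1)$. Then $b_1=\Lambda e^{-\Lambda}\le1/e$. By (3) with $\sigma=0$, every $b_j$ is at most $24/35<\theta/2$.

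Average parts (i) and (ii) of Lemma 5 with weights $1-2M$ and $2M$. This gives
$$\Pi\le0.35M+\sum_j\alpha_jE_j,\qquad\text{where }E_j=\min(k,j)-\theta m_j(\lambda)+(1-2M)b_j.$$
It suffices to check that each $E_j\le0$. For $j\le k$ we have $M_j\le M$, and so $E_j\le d_j+(1-2M_j)b_j$.

- If $j=1$, then $d_1=1-\theta+\theta M_1/2$, and $E_1\le(1-\theta+1/e)+(\theta/2-2/e)M_1<0$.
- If $2\le j\le k$, then $E_j\le0$ by Claim 6(1) and $b_j\le\theta/2$.
- If $j>k$, then $0\le b_j-b_k\le m_j(\Lambda)-m_k(\Lambda)\le m_j(\lambda)-m_k(\lambda)$. Hence $E_j\le E_k\le0$.

*Case 2: $M>1/2$.* Let $\beta=W(k)/k\in[0,1]$. Concavity and monotonicity give $W(y)\ge\beta\min(y,k)$, so $\overline W(\lambda)\ge\beta m_k(\lambda)$. Using Lemma 5(iii),
$$\Pi\le\beta d_k+\zeta\le\beta\psi_k+\frac{1-\beta}4. \tag{8}$$
In particular, $\Pi\le\max\{\psi_k,1/4\}$. Since $1/4<M/2$, Claim 6 gives (7) for $k\ge2$. It also gives (7) for $k=1$ when $M\ge5/7$, because then $1/4\le0.35M$.

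If $k=1$ and $1/2<M<5/7$, then
$$d_1\le0.722M-0.442\le0.35M-0.175,$$
and the right-hand side is positive. Lemma 5(ii) now gives $\Pi\le\beta d_1+0.175\le0.35M$. This completes the proof of (7).

*Part (a).* For $k\le2$, it follows from (7), since $M\le2$ when $k=1$. For $k\ge3$, only Case 2 remains. There $\beta\le W(3)/3\le0.77$, and $\psi_k\le0.7M-0.075$ by Claim 6. The last expression in (8) is linear in $\beta$, so
$$\Pi\le\max\Big\{\frac14,\ 0.77\,(0.7M-0.075)+\frac{0.23}4\Big\}\le0.55M.$$

*Part (b).* We must show that $\Pi+0.2(3-m_3(\lambda))\le0.73M+0.16$. The first bound in Claim 6(4) equals $0.72\cdot2^{-k}M+0.16$. Add it to (7), taking the branch $0.35M$ when $k=1$. The resulting coefficients of $M$ are $0.72$, $0.71$, $0.73$ and $0.71$ for $k=0,1,2,3$, and at most $0.725$ for $k\ge4$. For the other branch at $k=1$, the second bound in Claim 6(4) gives
$$(0.595M-0.19)+(0.135M+0.35)=0.73M+0.16.\qquad∎$$

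#### 2.2.3 Summing over the levels

*Proof of Theorem 4.* Fix a realization of the policy. Take $S=P$, and let $W$ be a clause attaining $f(X_P)$ in (1). Since $W(k)\le k$,
$$f(X_P)\le\int_0^1W(K_P(t))\,dt+\sum_{i\in P}(X_i-1)^+.$$
By the definitions of $g$, $\zeta$ and $\Pi$, this is the same as
$$f(X_P)\le\theta+\int_0^1\Pi\big(K_P(t),\lambda_P(t)\big)\,dt+\Big(\sum_{i\in P}(X_i-1)^+-H_P\Big). \tag{9}$$
Lemma 7 applies at each $t\in(0,1)$, because $\lambda_P(t)\ge\lambda_P(1)$. Its upper bounds do not involve $W$, so we can substitute them into (9) and take expectations. By Claim 2, the last term of (9) has mean zero, and $2^{K_P(t)}e^{-\lambda_P(t)}$ has mean at most 1.

If every clause of $f$ satisfies $W(3)\le2.31$, then Lemma 7(a) gives $\mathbb E[f(X_P)]\le\theta+0.55$.

Otherwise some clause $W^*$ has $W^*(3)>2.31$, and so $W^*(y)\ge0.77\min(y,3)$ for all $y$. Applying (2) to $W^*$ shows that $\int_0^1m_3(\lambda_P(t))\,dt\le1/0.77$ on every path. Lemma 7(b) then gives
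$$\mathbb E[f(X_P)]\le\theta+0.73+\frac{0.2}{0.77}-0.44<\theta+0.55.\qquad∎$$

## 3 Lower Bounds

The gap can approach $3/2$ even when the objective is the maximum.

**Example 1.** Let $f=\ell_\infty$ and $L\ge1$. For each $j\in[m]$ there are two elements:

- $a_j$ has value $1$ with probability $1/(m-j+1)$, and value $0$ otherwise;
- $b_j$ has value $L$ with probability $(1-j/m)/L$, and value $0$ otherwise.

The feasible sequences are the prefixes of the sequences $(a_1,\dots,a_j,b_j)$.

The index $J$ of the first nonzero $a_j$ is uniform on $[m]$. So every feasible set has expected value at most $j/m+(1-j/m)=1$. An adaptive policy can probe $a_1,\dots,a_J$ and then $b_J$, which earns
$$1+\Big(1-\frac1L\Big)\frac{m-1}{2m}.$$
This tends to $3/2$ as $m,L\to\infty$.

**A lower bound for random paths.** The *random-path policy* runs a given adaptive policy on an independent copy of $X$, and then probes the resulting set. For submodular objectives it retains half of the policy's value. Our proof used more than this average over paths, since it applied $\mathbb E[f(X_S)]\le1$ to each path separately. The next lemma shows that the average alone cannot give the factor 2.

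**Lemma 8.** *There are a monotone symmetric norm and an adaptive policy whose expected reward is strictly more than twice that of its random-path policy.*

The construction is in Appendix A.2.

## 4 Conclusions

For every monotone symmetric norm, some fixed list of probes obtains more than half of the optimal adaptive reward, whatever the constraint. When individual values are small, it obtains almost all of it. In particular, any $\alpha$-approximation for choosing the best fixed set is a $1.993\alpha$-approximation against adaptive policies. It remains open to locate the exact gap between $3/2$ and $1.993$.

## A Appendix

### A.1 Deferred Proofs

We write $Y=Y_\lambda$ and $m_k=m_k(\lambda)$. The first three values are
$$m_1=1-e^{-\lambda},\qquad m_2=2-(2+\lambda)e^{-\lambda},\qquad m_3=3-\big(3+2\lambda+\tfrac12\lambda^2\big)e^{-\lambda}.$$
All larger $k$ are handled by one inequality.

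**Claim 9.** *For $k\ge4$ and $\lambda\ge0$, we have $d_k\le\log_2(M_k+0.39)$.*

*Proof.* Since $d_k=\log_2(2^ke^{-m_k})$, the claim says that
$$F_k(\lambda):=e^{-m_k}-e^{-\lambda}\le0.39\cdot2^{-k}.$$
We have $F_k(0)=0$, and $F_k(\lambda)\to e^{-k}<0.39\cdot2^{-k}$ as $\lambda\to\infty$. So it suffices to consider critical points $\lambda>0$. With $p=\Pr[Y<k]$, these satisfy $pe^{-m_k}=e^{-\lambda}$. We use induction on $k$.

For $k=4$, let $Q=1+\lambda+\lambda^2/2+\lambda^3/6$. At a critical point, $m_4=\ln Q$ and $F_4=1/Q-e^{-\lambda}$. The derivatives of $m_4-\ln Q$ and of $1/Q-e^{-\lambda}$ both have the sign of
$$B(\lambda)=Q^2-Q'e^\lambda.$$
The coefficients of $\lambda^j/j!$ in $B$ are $0,0,0,1,3,4$ for $j=0,\dots,5$, and are negative for $j\ge6$. Thus $B/\lambda^5$ is decreasing, and $B$ is first positive and then negative.

It follows that $m_4-\ln Q$ starts at $0$, rises, and then falls. At $\lambda=4$ it equals $4-\frac{128}3e^{-4}-\ln\frac{71}3>0.05$. Hence every positive critical point of $F_4$ exceeds $4$. Also $B(4)=(71/3)^2-13e^4<0$, so $1/Q-e^{-\lambda}$ is decreasing on $[4,\infty)$. At a critical point, therefore,
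$$F_4\le\frac3{71}-e^{-4}<0.024<\frac{0.39}{16}.$$

For $k\ge5$, use $m_{k-1}=m_k-(1-p)$ and $e^{1-p}\ge2-p$. At a critical point of $F_k$,
$$F_{k-1}=e^{-\lambda}\,\frac{e^{1-p}-p}{p}\ge2e^{-\lambda}\,\frac{1-p}{p}=2F_k.$$
The induction hypothesis completes the proof. ∎

*Proof of Claim 6.*

**Part 1.** For $k=2$ and $k=3$,
$$\frac{d_2}\theta-M_2=2\ln2-2+(\lambda-2)e^{-\lambda}\le2\ln2-2+e^{-3}<-\frac12,$$
$$\frac{d_3}\theta-M_3=3\ln2-3+\tfrac12\lambda^2e^{-\lambda}+(2\lambda-5)e^{-\lambda}\le3\ln2-3+2e^{-2}+2e^{-7/2}<-\frac12.$$
For $k\ge4$, Claim 9 gives $d_k/\theta\le\ln(M_k+0.39)\le M_k-0.61$.

**Part 2.** By concavity, $m_k/\lambda\ge m_k'=\Pr[Y<k]$. Hence $\psi_k\le d_k+\frac14\Pr[Y\ge k]$. For $k=1$,
$$\psi_1\le1-\big(\theta-\tfrac14\big)(1-e^{-\lambda})\le1-1.19\,(1-M_1/2)=0.595M_1-0.19.$$

For $k=2$,
$$e^\lambda\psi_2\le\big(2\theta-\tfrac14\big)+\big(\theta-\tfrac14\big)\lambda-\big(2\theta-\tfrac94\big)e^\lambda\le2.636+1.193\lambda-0.635e^\lambda.$$
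The last expression is largest at $\lambda=\ln(1.193/0.635)<0.631$, where it equals $1.443+1.193\lambda<2.2$. Thus $\psi_2\le0.55M_2$.

For $k=3$,
$$\begin{aligned}e^\lambda(\psi_3+0.075)&\le\big(3\theta-\tfrac14\big)+\big(2\theta-\tfrac14\big)\lambda+\big(\tfrac\theta2-\tfrac18\big)\lambda^2-(3\theta-3.325)e^\lambda\\&\le4.08+2.64\lambda+0.6\lambda^2-e^\lambda.\end{aligned}$$
The derivative of the last expression is $2.64+1.2\lambda-e^\lambda$. It is concave, positive at $0$ and negative at $1.5$. So the maximum is attained at a critical point $\lambda<1.5$, where the value is $1.44+1.44\lambda+0.6\lambda^2\le4.95<8\cdot0.62$.

**Part 3.** We use the identity $\mathbb E[Yh(Y)]=\lambda\,\mathbb E[h(Y+1)]$, and the bound $j+1\le2^j$ for integers $j\ge0$. They give
$$1-\frac{m_k}\lambda=\frac{\mathbb E[(Y-k)^+]}\lambda=\mathbb E\Big[\frac{(Y+1-k)^+}{Y+1}\Big]\le\frac{\mathbb E[2^{Y-k}]}{k+1}=\frac1{(k+1)M_k}.$$
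Write $M=M_k\ge1/2$. By Claim 9,
$$\psi_k\le\log_2(M+0.39)+\frac{0.05}M\le\log_2(M+0.46).$$
The last step holds because the two logarithms differ by at least $0.07\theta/(M+0.46)\ge0.05/M$.

Now apply the tangent bound $\log_2y\le ay+\log_2\frac\theta{ea}$ with $y=M+0.46$. The constant term is below $-0.357$ for $a=0.68$, and below $-0.399$ for $a=0.7$. These two choices give $\psi_k\le0.68M$ and $\psi_k\le0.7M-0.075$.

**Part 4.** The left-hand side is $(0.6+0.4\lambda+0.1\lambda^2)e^{-\lambda}$. Subtracting $0.72e^{-\lambda}$ leaves $(-0.12+0.4\lambda+0.1\lambda^2)e^{-\lambda}$. This is largest at $\lambda=\sqrt{6.2}-1$, where it equals $(0.4+0.2\lambda)e^{-\lambda}<0.158$. This proves the first bound.

The second bound is equivalent to $0.33+0.4\lambda+0.1\lambda^2\le0.35e^\lambda$. It follows from $e^\lambda\ge1+\lambda+\lambda^2/2$, because $0.02-0.05\lambda+0.075\lambda^2$ has negative discriminant. ∎

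### A.2 Lower bound for the random-path policy

*Proof of Lemma 8.* Let $r$ be a large integer, and put $s=4000r$ and $R=4s^2$. Let
$$f(x)=\max\{\|x\|_\infty,\ \|x\|_1/R\}.$$
All values will be $0$ or $1$. A vector with $N$ ones has norm $\mathbf 1[N\ge1]+(N-R)^+/R$.

Let $m>r$, $p=r/m$ and $q=(1-p)^m$. The policy has three phases.

1. Probe up to $m$ elements that each equal $1$ with probability $p$. Stop for good as soon as one of them equals $1$.
2. If all $m$ are zero, probe $R$ elements that each equal $1$ with probability $1/2$.
3. If at least $R/2+3s$ of those are ones, probe $R/2-2s$ elements that surely equal $1$.

Let $\pi$ be the probability of entering the third phase, given that the second is reached. The count in the second phase has standard deviation $s$. By the central limit theorem, $\pi>0.001$ for large $r$.

Let $N$ and $N'$ be the numbers of ones found by this policy and by its random-path policy. For the adaptive policy,
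$$\Pr[N\ge1]=1-q2^{-R},\qquad \mathbb E[(N-R)^+]\ge q\pi s.$$
For the random-path policy, the paths that end in the first phase give
$$\Pr[N'=0]\ge\sum_{j=1}^mp(1-p)^{2j-1}=\frac{(1-p)(1-q^2)}{2-p}.$$

Let $Z\sim\mathrm{Bin}(m,p)$ and $C\sim\mathrm{Bin}(R,1/2)$ be the true numbers of ones among the elements of the first two phases. They are independent of the sampled path. If the path ends in phase 1, 2 or 3, then $(N'-R)^+$ is at most
$$(Z-R)^+,\qquad Z,\qquad\text{or}\qquad Z+(C-R/2-2s)^+,$$
respectively. We have $\mathbb E[(Z-R)^+]\le\mathbb E[2^{Z-R}]\le2^{-R}e^r$. Also, $(y-2s)^+\le y^2/(8s)$ gives $\mathbb E[(C-R/2-2s)^+]\le s/8$. Hence
$$\mathbb E[(N'-R)^+]\le2^{-R}e^r+q\,(r+\pi s/8).$$

Subtract twice the random-path reward from the adaptive reward, and let $m\to\infty$, so that $p\to0$ and $q\to e^{-r}$. Since $3\pi s/4-2r\ge r$, the lower limit of the difference is at least
$$\frac{re^{-r}}R-e^{-2r}-2^{-R}e^{-r}-\frac{2^{1-R}e^r}R.$$
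As $R=\Theta(r^2)$, the first term is $\Theta(e^{-r}/r)$ and dominates the others. The difference is therefore positive when $r$, and then $m$, are large enough. ∎
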